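\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\T}{\mathbf T}

\title[Faithful irreducible projective representations]
{Faithful irreducible projective representations of countable groups, Lie groups, and compactly generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bekka and de la Harpe gave a criterion for a countable group with their Property (Fab) to have a projectively faithful irreducible unitary representation with a given multiplier. Theorem \ref{ThmCountable} gives a criterion for all countable groups. It follows from Theorem \ref{ThmMain}, which applies to all Lie groups and all compactly generated locally compact groups, and which is new for ordinary representations as well. For connected Lie groups, the criterion involves only the centre and the Lie algebra. An example shows that Theorem \ref{ThmMain} fails for general second countable locally compact groups.
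\end{abstract}

\maketitle

\section{\textbf{Introduction}}
\label{section1}

Write $\mathcal U(\mathcal H)$ for the unitary group of a Hilbert space $\mathcal H$, and $\T$ for the circle group, viewed as the group of scalars in $\mathcal U(\mathcal H)$.

\medskip

\noindent\textbf{Standing assumption.}
\emph{Topological groups are locally compact and second countable, and representations are unitary, on separable Hilbert spaces. Ordinary representations and characters are continuous. Lie groups need not be connected; in particular, countable discrete groups are Lie groups.}

\medskip

A \emph{multiplier} on a group $G$ is a Borel map $\zeta : G\times G\to\T$ with
\[
\zeta(e,x)=\zeta(x,e)=1, \qquad \zeta(x,y)\zeta(xy,z)=\zeta(x,yz)\zeta(y,z).
\]
The multipliers form a group $Z^2(G,\T)$. A \emph{$\zeta$-representation} is a Borel map $\pi : G\to\mathcal U(\mathcal H)$ with $\pi(x)\pi(y)=\zeta(x,y)\pi(xy)$. It is \emph{P-faithful} if $\pi(x)\notin\T$ for all $x\ne e$. Following \cite{BeHa--08} and \cite{BeHa--13}, we call $G$ \emph{irreducibly represented} if it has a faithful irreducible representation, and \emph{irreducibly $\zeta$-represented} if it has a P-faithful irreducible $\zeta$-representation.

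The product $(s,x)(t,y)=(st\zeta(x,y),xy)$ makes $\T\times G$ a central extension $G(\zeta)$ of $G$ by $\T$. A $\zeta$-representation $\sigma$ of a closed subgroup $N$ of $G$ gives a representation $\sigma^0(s,x)=s\sigma(x)$ of the inverse image of $N$ in $G(\zeta)$.

A representation of a normal subgroup of a group $E$ is \emph{$E$-faithful} if its kernel contains no non-trivial normal subgroup of $E$. For a character of a closed abelian normal subgroup $A$, this means that its $E$-orbit generates a dense subgroup of the dual $\widehat A$. A $\zeta$-representation $\sigma$ of a normal subgroup of $G$ is \emph{$G$-P-faithful} if $\sigma^0$ is $G(\zeta)$-faithful. This agrees with the definition in \cite{BeHa--13}, by Lemma 10 there.

A \emph{foot} of a group $\Gamma$ is a minimal normal subgroup. The finite feet generate the \emph{minisocle} $MS(\Gamma)$, and the finite abelian feet generate an abelian group $MA(\Gamma)$. Theorem 4 of \cite{BeHa--13} concerns a countable group $\Gamma$. It states that, if $\Gamma$ is irreducibly $\zeta$-represented, then $MA(\Gamma)$, or equivalently $MS(\Gamma)$, has a $\Gamma$-P-faithful irreducible $\zeta$-representation. It gives the converse under \emph{Property (Fab)}, which requires the normal closure of every element to have finite abelianisation.

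We remove Property (Fab), and we go beyond discrete groups. A non-discrete group need not have useful finite normal subgroups, so we replace the minisocle by a maximal abelian normal subgroup. Such subgroups exist by Zorn's lemma; they are closed and contain the centre. A group has \emph{no small normal subgroups} if some neighbourhood of $e$ contains no non-trivial normal subgroup. This always holds for Lie groups.

\begin{Thm}
\label{ThmMain}
Let $G$ be a Lie group or a compactly generated group, let $\zeta\in Z^2(G,\T)$, and let $A$ be any maximal abelian normal subgroup of $E=G(\zeta)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is irreducibly $\zeta$-represented;
\item[(ii)] $E$ has no small normal subgroups, and every closed abelian normal subgroup of $E$ has an $E$-faithful character;
\item[(iii)] $E$ has no small normal subgroups, and $A$ has an $E$-faithful character.
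\end{itemize}
With $E=G$ instead, each of (ii) and (iii) holds if and only if $G$ is irreducibly represented.
\end{Thm}

For countable groups and for connected Lie groups, these conditions can be made algebraic. Let $Z(G)$ be the centre of $G$, and set
\[
Z_\zeta(G)=\{z\in Z(G) \mid \zeta(z,x)=\zeta(x,z)\ \text{for all}\ x\in G\}.
\]
The centre of $G(\zeta)$ is the inverse image of $Z_\zeta(G)$.

\medskip

\noindent\textbf{Definition.}
\emph{Let $R$ be an algebra over a field. An $R$-module is} excessive \emph{if it is isomorphic to $W^{m+1}$, where $W$ is a finite-dimensional simple $R$-module and $m$ is the dimension of $W$ over the division ring $\operatorname{End}_R(W)$.}

\medskip

We apply this to the elementary abelian normal $p$-subgroups of a group $\Gamma$, with $R=\mathbf F_p[\Gamma]$, and to the abelian ideals of a real Lie algebra, with $R$ its enveloping algebra.

\begin{Thm}
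\label{ThmCountable}
For a countable group $\Gamma$ and $\zeta\in Z^2(\Gamma,\T)$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is irreducibly $\zeta$-represented;
\item[(ii)] $Z_\zeta(\Gamma)=\{e\}$, and $MA(\Gamma)$ has a $\Gamma$-P-faithful irreducible $\zeta$-representation;
\item[(iii)] $Z_\zeta(\Gamma)=\{e\}$, and there is no excessive normal subgroup $V$ of $\Gamma$ such that the cohomology class of $\zeta$ is inflated from $\Gamma/V$.
\end{itemize}
If $Z(\Gamma)$ is a torsion group, the condition $Z_\zeta(\Gamma)=\{e\}$ can be omitted from (ii).
\end{Thm}

A group with Property (Fab) has torsion centre, so the last sentence contains the converse proved in \cite{BeHa--13}.

Recall that $\Gamma$ is \emph{capable} if $\Gamma\approx\Delta/Z(\Delta)$ for some abstract group $\Delta$. By Theorem 1 of \cite{BeHa--13}, this is necessary for the existence of an irreducible P-faithful projective representation. It is often sufficient.

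\begin{Cor}
\label{CorCapable}
Let $\Gamma$ be a countable group with $MA(\Gamma)=\{e\}$, for example a torsion-free group.
\begin{itemize}
\item[(i)] $\Gamma$ is irreducibly $\zeta$-represented if and only if $Z_\zeta(\Gamma)=\{e\}$.
\item[(ii)] $\Gamma$ is irreducibly $\zeta$-represented for some $\zeta$ if and only if it is capable.
\end{itemize}
\end{Cor}

\begin{Thm}
\label{ThmLie}
Let $G$ be a connected Lie group.
\begin{itemize}
\item[(i)] $G$ is irreducibly represented if and only if $Z(G)$ has an injective character and the Lie algebra of $G$ has no excessive abelian ideal.
\item[(ii)] $G$ is irreducibly $\zeta$-represented if and only if $Z_\zeta(G)=\{e\}$ and the Lie algebra of $G(\zeta)$ has no excessive abelian ideal.
\end{itemize}
\end{Thm}

The hypothesis on $G$ in Theorem \ref{ThmMain} cannot be dropped.

\begin{Thm}
\label{ThmExample}
There is a second countable totally disconnected locally compact group which has no non-trivial compact normal subgroup, no non-trivial abelian normal subgroup, and no faithful irreducible representation.
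\end{Thm}

For ordinary representations, the problem was solved for finite groups by Akizuki and by Gasch\"utz \cite{Gasc--54}, and for countable groups in \cite{BeHa--08}. Excessive modules are the obstruction found by Akizuki. Caprace and de la Harpe extended his form of the criterion to countable groups \cite{CaHa--20}.

The closest work on non-discrete groups is the thesis of Semal \cite{Sema--23}. He poses the problem for locally compact groups, and solves it for connected nilpotent Lie groups and for identity components of real linear algebraic groups. His criterion has the same form as Theorem \ref{ThmLie}.i, and his proofs use that these groups are of type I. We need no assumption of this kind.

Projective representations of finite groups are treated in \cite{Pahl--68} and, recently, in \cite{CaJT--26} and \cite{HaNa--26}. We claim no novelty for finite groups. Omland \cite{Omla--14} showed that the reduced twisted $C^*$-algebra of a countable group is primitive exactly when Kleppner's condition holds. This gives a sufficient condition for $\Gamma$ to be irreducibly $\zeta$-represented, which covers groups with infinite conjugacy classes but fails for most finite groups.

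The plan of inducing a representation from a normal subgroup and then decomposing it comes from \cite{BeHa--08}. In a non-discrete group there are two further difficulties. Uncountably many normal subgroups must be kept out of the kernel, and a product of closed normal subgroups need not be closed.

Section \ref{section2} contains examples. Section \ref{section3} proves that the conditions of Theorem \ref{ThmMain} are necessary. Section \ref{section4} deals with the two difficulties above, and Section \ref{section5} completes the proof. Theorems \ref{ThmCountable}, \ref{ThmLie} and \ref{ThmExample} are proved in Sections \ref{section6}, \ref{section7} and \ref{section8}.

\section{\textbf{Examples}}
\label{section2}

\noindent\textbf{Example I.}
Let $V=\mathbf F_3^2$ and $\Gamma=V\rtimes F_2$, where the free group $F_2$ acts through a surjection onto $\{\pm1\}$. This group has trivial centre and does not have Property (Fab). Its only excessive normal subgroup is $V$. Hence $\Gamma$ is irreducibly $\zeta$-represented if and only if the class of $\zeta$ is not inflated from $F_2$. As $H^2(F_2,\T)=0$, this means that $\zeta$ is not a coboundary. One such multiplier is
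\[
\zeta\big((v,g),(w,h)\big)=\exp\big(2\pi i\det(v,gw)/3\big).
\]

\medskip

\noindent\textbf{Example II.}
Let $G=\mathbf C^n\rtimes\mathbf R$, where $t\in\mathbf R$ acts with eigenvalues $e^{ia_1t},\dots,e^{ia_nt}$, and all $a_j>0$. The centre of $G$ is trivial or infinite cyclic. Each minimal ideal of the Lie algebra has dimension one over its commutant $\mathbf C$. By Theorem \ref{ThmLie}, the group $G$ is irreducibly represented if and only if the $a_j$ are distinct. This family includes the Mautner groups, which are not of type I.

\medskip

\noindent\textbf{Example III.}
Let $G=\mathbf Q_p^n\rtimes\mathbf Z$, where a generator of $\mathbf Z$ acts by a diagonal matrix with entries $a_j$, and $0<|a_j|<1$. This group is compactly generated and has no small normal subgroups, and $\mathbf Q_p^n$ is a maximal abelian normal subgroup. Some orbit generates a dense subgroup of its dual if and only if the $a_j$ are distinct. This is therefore the condition for $G$ to be irreducibly represented.

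\medskip

\noindent\textbf{Example IV.}
Let $G$ have no non-trivial abelian normal subgroup. Suppose that $G$ is a Lie group, or that it is compactly generated and has no non-trivial compact normal subgroup. For every $\zeta$, Condition (iii) of Theorem \ref{ThmMain} holds with $A=\T$, so $G$ is irreducibly $\zeta$-represented. By contrast, the compact group $\prod_{\mathbf N}\operatorname{Alt}(5)$ has small normal subgroups, and is not irreducibly represented.

\section{\textbf{Extensions associated to multipliers
\\
Proof of $(i)\Longrightarrow(ii)$ in Theorem \ref{ThmMain}}}
\label{section3}

By Section 2 of \cite{Mack--58}, the group $G(\zeta)$ has a second countable locally compact topology for which it is a topological extension of $G$ by $\T$. Moreover, $\pi\mapsto\pi^0$ is a bijection from the $\zeta$-representations of $G$ onto the representations of $G(\zeta)$ in which each $s\in\T$ acts as the scalar $s$. This bijection preserves irreducibility. If $G$ is a Lie group, or is compactly generated, then so is $G(\zeta)$.

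\begin{Lemma}
\label{LemReduction}
$G$ is irreducibly $\zeta$-represented if and only if $G(\zeta)$ is irreducibly represented.
\end{Lemma}

\emph{Proof.}
We have $\pi^0(s,x)=\operatorname{id}$ if and only if $\pi(x)=s^{-1}$. So $\pi$ is P-faithful if and only if $\pi^0$ is faithful. In a faithful irreducible representation of $G(\zeta)$, the central subgroup $\T$ acts by an injective character, which is $s\mapsto s^{\pm1}$. Hence this representation or its complex conjugate is of the form $\pi^0$.
\hfill$\square$

\medskip

It therefore suffices to prove Theorem \ref{ThmMain} for ordinary representations of a group $E$. We will use the following standard fact twice.

\begin{Lemma}
\label{LemConvex}
Let $\pi$ be a representation of $E$ and $\xi$ a non-zero vector. Every subgroup contained in $\{g\in E \mid \|\pi(g)\xi-\xi\|<\|\xi\|/2\}$ fixes a non-zero vector.
\end{Lemma}

\emph{Proof.}
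Take the vector of least norm in the closed convex hull of the orbit of $\xi$ under the subgroup.
\hfill$\square$

\begin{Prop}
\label{PropNecessary}
Let $E$ be irreducibly represented. Then $E$ has no small normal subgroups, and every closed abelian normal subgroup $A$ of $E$ has an $E$-faithful character.
\end{Prop}

\emph{Proof.}
Let $\pi$ be faithful and irreducible. The vectors fixed by a normal subgroup form an invariant subspace, so a non-trivial normal subgroup fixes no non-zero vector. The first claim now follows from Lemma \ref{LemConvex}.

The second uses Mackey's quasi-orbit argument. Let $\mathsf P$ be the projection-valued measure of $\pi|_A$ on $\widehat A$, and let $\Sigma$ be its support. Let $O_1,O_2,\dots$ be those members of a countable basis of $\widehat A$ which meet $\Sigma$. Each projection $\mathsf P(E\cdot O_n)$ is non-zero and commutes with $\pi(E)$, so it is the identity. Hence there exists $\chi\in\bigcap_n E\cdot O_n$, and the closure of its orbit contains $\Sigma$.

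A normal subgroup of $E$ contained in $\ker\chi$ is annihilated by this orbit, hence by $\Sigma$. It therefore lies in $\ker\pi=\{e\}$.
\hfill$\square$

\medskip

This proves $(i)\Longrightarrow(ii)$, and $(ii)\Longrightarrow(iii)$ is trivial.

\section{\textbf{Normal subgroups which meet a maximal abelian normal subgroup trivially}}
\label{section4}

The first lemma is an elementary variant of a compactness argument of Caprace and Monod \cite{CaMo--11}; see also \cite{ReWe--18}.

\begin{Lemma}
\label{LemEscape}
Let $Q$ be a Lie group or a compactly generated group. Every neighbourhood of $e$ contains an open neighbourhood $U$ of $e$ for which there is a compact set $C\subset Q\smallsetminus\{e\}$ with the following property: if a closed normal subgroup $N$ is disjoint from $C$, then $N\cap U$ is a compact normal subgroup of $Q$.
\end{Lemma}

\emph{Proof.}
Take $U$ open, symmetric and relatively compact. If $Q$ is a Lie group, take $U$ so small that it contains no non-trivial subgroup, and set $S=\{e\}$. Otherwise let $S$ be a compact symmetric generating set. Put
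\[
C=\big(\overline U\,\overline U\ \cup\ \{sus^{-1}\mid s\in S,\ u\in\overline U\}\big)\smallsetminus U.
\]
If $N\cap C=\emptyset$, then $N\cap U=N\cap\overline U$ is compact, and it is stable under products, inverses and conjugation by $S$. It is thus a compact subgroup, trivial in the first case and normal in the second.
\hfill$\square$

\medskip

We say that a sequence of subgroups \emph{tends to $e$} if every neighbourhood of $e$ contains all but finitely many of its terms.

\begin{Lemma}
\label{LemPerfect}
Let $Y$ be a closed central subgroup of a group $L$. Let $(K_j)_{j\ge1}$ be compact normal subgroups of $L$ with $\overline{[K_j,K_j]}=K_j$. If their images tend to $e$ in $L/Y$, then $(K_j)$ tends to $e$ in $L$.
\end{Lemma}

\emph{Proof.}
Let $\tau$ be an irreducible representation of $L$, let $\xi$ be a unit vector, and let $p$ be the projection onto $\mathbf C\xi$. As $Y$ acts by scalars, $x\mapsto|\langle\tau(x)\xi,\xi\rangle|^2$ is a continuous function on $L/Y$. For $j$ large, it exceeds $1/2$ on $K_j$. The positive operator
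\[
T=\int_{K_j}\tau(k)\,p\,\tau(k)^{-1}\,dk
\]
then has trace $1$ and satisfies $\langle T\xi,\xi\rangle>1/2$. So $T$ has a simple eigenvalue greater than $1/2$. The corresponding line is invariant under $K_j$, hence fixed, because $K_j$ has no non-trivial character. Since $K_j$ is normal, $\tau(K_j)=\{\operatorname{id}\}$ for all large $j$.

Now choose any $k_j\in K_j$, and decompose the regular representation $\lambda$ of $L$ as a direct integral of irreducible representations (Sections 8.5 and 18.7 of \cite{Dixm--69}). By dominated convergence, $\lambda(k_j)\to\operatorname{id}$ strongly. This forces $k_j\to e$.
\hfill$\square$

\medskip

\noindent\textbf{Notation.}
In the rest of this section and in the next one, $E$ is a Lie group or a compactly generated group, $E$ has no small normal subgroups, and $A$ is a maximal abelian normal subgroup of $E$.

Let $\mathcal N$ be the set of non-trivial closed normal subgroups of $E$ which meet $A$ trivially. Every $N\in\mathcal N$ commutes with $A$. By the maximality of $A$, no $N\in\mathcal N$ is abelian.

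Let $\mathcal K$ be the set of those minimal members of $\mathcal N$ which are compact. By minimality, every $K\in\mathcal K$ has trivial centre and satisfies $\overline{[K,K]}=K$. Also, a closed normal subgroup of $E$ either contains $K$, or meets $K$ trivially and commutes with it. Hence the abstract subgroup $P$ generated by the members of $\mathcal K$ is their restricted direct product, and $Z(P)=\{e\}$.

\begin{Lemma}
\label{LemCountable}
(i) The set $\mathcal K$ is countable, and every compact member of $\mathcal N$ contains a member of $\mathcal K$.

(ii) There is a countable set $\mathcal F\subset\mathcal N$ such that every member of $\mathcal N$ contains a member of $\mathcal F$.
\end{Lemma}

\emph{Proof.}
Apply Lemma \ref{LemEscape} to a neighbourhood which contains no non-trivial normal subgroup. We obtain a compact set $C\not\ni e$ which meets every non-discrete closed normal subgroup of $E$.

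Suppose that $N\in\mathcal N$ contains no discrete member of $\mathcal N$. Then the intersection of any chain of members contained in $N$ meets $C$, so $N$ contains a minimal member by Zorn's lemma. Thus every member of $\mathcal N$ contains a minimal member or a discrete member. A compact discrete group is finite, so the second claim of (i) follows.

For $y\in E$, let $O_y$ be the open set $\{x\in E\mid [x,y]\ne e\}$. In each minimal member $M$ of $\mathcal N$, choose non-commuting elements $x_M,y_M$. Distinct minimal members commute, so $O_{y_M}$ contains $x_M$ and no $x_{M'}$ with $M'\ne M$. As $E$ is second countable, there are only countably many minimal members. This proves (i).

Let $\mathcal D$ be the union of the discrete members of $\mathcal N$. Its elements have countable conjugacy classes. By the Lindel\"of property, there is a countable set $\mathcal D_0\subset\mathcal D$ with $\bigcup_{y\in\mathcal D_0}O_y=\bigcup_{y\in\mathcal D}O_y$. The set
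\[
D=\{[x,y]\mid x\in E,\ y\in\mathcal D_0\}\smallsetminus\{e\}
\]
is countable, since $[x,y]=(xyx^{-1})y^{-1}$.

Let $N\in\mathcal N$ be discrete. As $N$ is not abelian, some $x\in N$ lies in $\bigcup_{y\in\mathcal D}O_y$, hence in $O_y$ for some $y\in\mathcal D_0$. Then $[x,y]\in N\cap D$. We may therefore take for $\mathcal F$ the minimal members of $\mathcal N$, together with those members which are the closed normal subgroup generated by one element of $D$.
\hfill$\square$

\begin{Lemma}
\label{LemSplitting}
Let $F$ be a closed normal subgroup of $E$. Assume that some neighbourhood of $e$ in $E/F$ contains the image of no member of $\mathcal K$. Set $L=\overline{FAP}$, and let $Y$ be the centraliser of $P$ in $L$.
\begin{itemize}
\item[(i)] $Y$ contains $FA$, and $Y/F$ is central in $L/F$.
\item[(ii)] As a topological group, $L=Y\times P'\times P''$. Here $P''$ is the product of finitely many members of $\mathcal K$, and the product $P'$ of the other members is discrete.
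\end{itemize}
\end{Lemma}

\emph{Proof.}
(i) Neither $F$ nor $A$ contains a member of $\mathcal K$, so both commute with $P$. The image of $AP$ is dense in $L/F$. Hence the image of $A$ is central in $L/F$. The image of $Y$ thus commutes with that of $AP$, and is central too.

(ii) The subgroup $Y$ is closed and normal in $E$, and $Y\cap P=\{e\}$. If $\mathcal K$ is finite, the image of $P$ in $L/Y$ is compact and dense, and the claim follows. So let $\mathcal K=\{K_1,K_2,\dots\}$ be infinite. The group $Q=E/Y$ is a Lie group or is compactly generated. Let $R_n$ be the closure in $Q$ of the image of $\prod_{i\ge n}K_i$, so that $R_1=L/Y$.

Observe first that
\begin{equation}
\label{eqCentreless}
\text{an element of $R_1$ which commutes with the image of $P$ is trivial.}
\end{equation}
Indeed, a lift $x\in L$ of such an element satisfies $[x,K_i]\subset K_i\cap Y=\{e\}$ for all $i$, so $x\in Y$. Since $R_n$ commutes with the image of $K_i$ for $i<n$, it follows that $\bigcap_nR_n=\{e\}$.

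Next, some neighbourhood of $e$ in $Q$ contains the image of no $K_i$. Otherwise a sequence of members of $\mathcal K$ would tend to $e$ in $L/Y$. By (i) and Lemma \ref{LemPerfect}, it would tend to $e$ in $L/F$, against the hypothesis.

Apply Lemma \ref{LemEscape} to this neighbourhood, to obtain $U$ and $C$. By compactness, $R_n\cap C=\emptyset$ for some $n$. Then $R_n\cap U$ is a compact normal subgroup of $Q$. Its inverse image in $E$ contains no $K_i$, and so commutes with $P$. By (\ref{eqCentreless}), we get $R_n\cap U=\{e\}$.

Thus $P'=\prod_{i\ge n}K_i$ maps injectively onto a discrete subgroup of $Q$; in particular $P'$ is discrete. As $P''=\prod_{i<n}K_i$ is compact, the image of $P=P'P''$ in $Q$ is closed, and so $L=YP$. The product map $Y\times P'\times P''\to L$ is a continuous bijective homomorphism. It is a homeomorphism by the open mapping theorem.
\hfill$\square$

\section{\textbf{End of proof of Theorem \ref{ThmMain}}}
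\label{section5}

We keep the notation of Section \ref{section4}, and we assume that $A$ has an $E$-faithful character $\chi$. We will use the following theorem of Grosser and Moskowitz \cite{GrMo--67}: \emph{if a locally compact group is compact modulo its centre, then the closure of its commutator subgroup is compact.}

Since $E$ has no small normal subgroups, Lemma \ref{LemSplitting} applies to $F=\{e\}$. In this case $Y$ is an abelian normal subgroup containing $A$, so $Y=A$. Hence
\[
H:=AP=A\times P'\times P''
\]
is a closed normal subgroup of $E$, with $P'$ discrete and $P''$ compact.

For each $K\in\mathcal K$, choose a non-trivial irreducible representation $\rho_K$ of $K$ and a unit vector in its space. Let $\rho=\bigotimes_K\rho_K$ be the tensor product relative to these vectors. It is a continuous representation of $P'\times P''$ in which no $K\in\mathcal K$ fixes a non-zero vector. Set
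\[
\sigma=\chi\otimes\rho,\qquad \pi=\operatorname{Ind}_H^E(\sigma).
\]
The space of $\pi$ consists of the measurable maps $f$ from $E$ to the space of $\sigma$ such that $f(xh)=\sigma(h)^{-1}f(x)$ for $h\in H$, and such that $|f| : xH\mapsto\|f(x)\|$ lies in $L^2(E/H)$. The group $E$ acts by left translations. In particular,
\begin{equation}
\label{eqRestriction}
(\pi(h)f)(x)=\sigma(x^{-1}hx)f(x)\qquad (h\in H,\ x\in E).
\end{equation}

\begin{Lemma}
\label{LemNoFixed}
No $F\in\mathcal N$ fixes a non-zero vector in $\pi$.
\end{Lemma}

\emph{Proof.}
For $F\in\mathcal K$, this follows from (\ref{eqRestriction}) and the choice of $\rho$.

Suppose that some $F\in\mathcal N$ fixes $f\ne0$. The $F$-fixed vectors carry a representation of $E/F$ in which no $K\in\mathcal K$ fixes a non-zero vector. By Lemma \ref{LemConvex}, the group $F$ satisfies the hypothesis of Lemma \ref{LemSplitting}. With the notation of that lemma, we have $L=\overline{FH}=YH$ and $Y\cap H=A$. So $Y/A\approx L/H$ as topological groups.

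The non-zero function $|f|\in L^2(E/H)$ is invariant under $F$, hence under the closed subgroup $L/H$. Coefficients of the regular representation vanish at infinity, so $L/H$ is compact. Thus $Y/A$ is compact.

Now $A$ commutes with $F$ and with $H$, so it is central in $Y$. By the theorem of Grosser and Moskowitz, $\overline{[Y,Y]}$ is compact. As $F$ is a non-abelian subgroup of $Y$, the group $\overline{[F,F]}$ is a compact member of $\mathcal N$. By Lemma \ref{LemCountable}, it contains some $K\in\mathcal K$. Then $K$ fixes $f$, a contradiction.
\hfill$\square$

\medskip

The next proposition gives $(iii)\Longrightarrow(i)$, and so completes the proof of Theorem \ref{ThmMain}.

\begin{Prop}
\label{PropSufficient}
Let $\pi=\int_\Omega^\oplus\pi_\omega\,d\mu(\omega)$ be a decomposition of $\pi$ into irreducible representations. Then $\pi_\omega$ is faithful for almost all $\omega$.
\end{Prop}

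\emph{Proof.}
The orbit $\mathcal O$ of $\chi$ in $\widehat A$ is $\sigma$-compact, hence Borel. By (\ref{eqRestriction}), the spectral measure of $\pi|_A$ is carried by $\mathcal O$.

Choose a vector $\xi=(\xi_\omega)$ with $\xi_\omega\ne0$ almost everywhere. Let $\nu$ and $\nu_\omega$ be the scalar spectral measures on $\widehat A$ of $\xi$ and $\xi_\omega$. Comparing Fourier transforms gives $\nu=\int\nu_\omega\,d\mu(\omega)$. So, for almost all $\omega$, the support of $\nu_\omega$ contains a point of $\mathcal O$. This point is an $E$-faithful character, and it annihilates the normal subgroup $A\cap\ker\pi_\omega$. Hence $A\cap\ker\pi_\omega=\{e\}$.

For almost all $\omega$, the kernel of $\pi_\omega$ is therefore trivial or a member of $\mathcal N$. In the second case it contains a member of the countable set $\mathcal F$ of Lemma \ref{LemCountable}. For each $F\in\mathcal F$, the set $\{\omega\mid F\subset\ker\pi_\omega\}$ is measurable, because $F$ is separable, and it is null by Lemma \ref{LemNoFixed}.
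\hfill$\square$

\section{\textbf{Countable groups
\\
Proof of Theorem \ref{ThmCountable} and Corollary \ref{CorCapable}}}
\label{section6}

The following lemma is the classical linear algebra behind Akizuki's criterion.

\begin{Lemma}
\label{LemModules}
Let $B$ be a sum of finite-dimensional simple modules over an algebra $R$. There is a linear form on $B$ which vanishes on no simple submodule if and only if $B$ has no excessive submodule.
\end{Lemma}

\emph{Proof.}
Every simple submodule lies in an isotypic component, so it suffices to consider $W^n$ with $W$ simple. Let $W$ have dimension $m$ over $D=\operatorname{End}_R(W)$. Then $W^*$ is a right $D$-vector space of dimension $m$.

The simple submodules of $W^n$ are the sets $\{(d_1w,\dots,d_nw)\mid w\in W\}$ with $(d_1,\dots,d_n)\in D^n\smallsetminus\{0\}$. A form $(\psi_1,\dots,\psi_n)$ vanishes on such a submodule if and only if $\sum_i\psi_id_i=0$. So it vanishes on none of them if and only if the $\psi_i$ are linearly independent over $D$. This can be arranged exactly when $n\le m$.
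\hfill$\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{ThmCountable}.}
Set $E=\Gamma(\zeta)$. This is a Lie group in which $\T$ is open. By Schur's lemma, (i) implies $Z_\zeta(\Gamma)=\{e\}$. To prove the equivalences, we may therefore assume that $Z(E)=\T$.

Let $M$ be the inverse image of $MA(\Gamma)$ in $E$. Let $B$ be the subgroup generated by the finite abelian feet of $E$ which are not contained in $\T$. These feet commute with each other and are not central. So $B$ is a semisimple $\Gamma$-module without non-zero invariant elements, and $B\cap\T=\{e\}$. In particular $B$ is discrete. We have $B\subset M$ and $[B,M]\subset B\cap\T$, so $B$ is central in $M$.

We show that each of (i), (ii), (iii) is equivalent to the condition
\[
(*)\qquad B \text{ has an $E$-faithful character } \beta .
\]

$(iii)\Longleftrightarrow(*)$. The class of $\zeta$ is inflated from $\Gamma/V$ if and only if $V$ is the image of a normal subgroup of $E$ which meets $\T$ trivially. Hence the excessive subgroups excluded in (iii) are exactly the images of the excessive submodules of $B$. Now apply Lemma \ref{LemModules} to each primary component of $B$.

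$(ii)\Longleftrightarrow(*)$. In an $E$-faithful irreducible representation of $M$, the central subgroup $B$ acts by an $E$-faithful character.

Conversely, assume $(*)$, and define a character of $\T B$ by $\chi_0(tb)=t\beta(b)$. Choose an irreducible representation $\tau$ of $M$ in which $\T B$ acts by $\chi_0$, for example a component of $\operatorname{Ind}_{\T B}^M(\chi_0)$. Suppose that $\ker\tau$ contains a normal subgroup $N\ne\{e\}$ of $E$. Then $N\cap\T=\{e\}$, so $N$ embeds in the semisimple module $MA(\Gamma)$. Hence $N$ contains a finite abelian foot of $E$. This foot lies in $\ker\beta$, a contradiction. So $\tau$ is $E$-faithful, which gives (ii). Note that $\chi_0$ is then $E$-faithful as well.

$(i)\Longleftrightarrow(*)$. One direction follows from Lemma \ref{LemReduction} and Proposition \ref{PropNecessary}. For the other, assume $(*)$, and let $A$ be a maximal abelian normal subgroup of $E$ containing $\T B$. The extensions of $\chi_0$ to $A$ form a coset $X$ of the compact dual of the discrete group $A/\T B$. We give $X$ its invariant probability measure.

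Let $N\ne\{e\}$ be a normal subgroup of $E$ contained in $A$. We claim that $X_N=\{\chi\in X\mid\chi|_N=1\}$ is null. If $N\cap\T B\ne\{e\}$, then $X_N$ is empty, because $\chi_0$ is $E$-faithful. Otherwise $N$ embeds in $A/\T B$, and $N$ is infinite, since it contains no finite abelian foot. Then $X_N$ is empty or a coset of a closed subgroup of infinite index. This proves the claim.

Suppose that $\chi\in X$ annihilates a normal subgroup $N\ne\{e\}$ of $E$. Then $N\not\subset\T=Z(E)$, so $N$ contains a commutator $c\ne e$ of two elements of $E$, and with it the normal closure of $c$. There are only countably many commutators in $E$. Hence almost every $\chi\in X$ is $E$-faithful, and Theorem \ref{ThmMain} gives (i).

It remains to prove the last sentence of the theorem, so we drop the assumption $Z(E)=\T$. If $Z(\Gamma)$ is torsion and $Z_\zeta(\Gamma)\ne\{e\}$, choose $z\in Z_\zeta(\Gamma)$ of prime order. Then $z\in MA(\Gamma)$. For any irreducible $\zeta$-representation $\sigma$ of $MA(\Gamma)$, the operator $\sigma(z)$ is a scalar $t$. The central element $(t^{-1},z)$ of $E$ lies in $\ker\sigma^0$, so $\sigma$ is not $\Gamma$-P-faithful.
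\hfill$\square$

\medskip

\noindent\textbf{Proof of Corollary \ref{CorCapable}.}
Claim (i) is immediate from Theorem \ref{ThmCountable}. If $Z_\zeta(\Gamma)=\{e\}$, then $\Gamma\approx\Gamma(\zeta)/Z(\Gamma(\zeta))$ is capable.

Conversely, let $\Gamma=\Delta/Z(\Delta)$, and choose a section $s:\Gamma\to\Delta$ with $s(e)=e$. Each $\theta$ in the compact group $\operatorname{Hom}(Z(\Delta),\T)$ defines a multiplier
\[
\zeta_\theta(x,y)=\theta\big(s(x)s(y)s(xy)^{-1}\big).
\]
For $z\in Z(\Gamma)$, the map $\delta\mapsto[s(z),\delta]$ is a homomorphism from $\Delta$ onto a subgroup $B_z$ of $Z(\Delta)$. We have $z\in Z_{\zeta_\theta}(\Gamma)$ if and only if $\theta$ annihilates $B_z$.

If $B_z$ has finite order $n$, then $s(z)^n$ is central, so $z^n=e$. As $MA(\Gamma)=\{e\}$, this forces $z=e$. So, for $z\ne e$, the group $B_z$ is infinite and its annihilator is null for Haar measure. Hence $Z_{\zeta_\theta}(\Gamma)=\{e\}$ for almost all $\theta$, and (i) applies.
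\hfill$\square$

\section{\textbf{Connected Lie groups
\\
Proof of Theorem \ref{ThmLie}}}
\label{section7}

A central subgroup of $G(\zeta)$ which contains $\T$ has an injective character only if it equals $\T$. So Claim (ii) follows from Claim (i), applied to $G(\zeta)$, and Lemma \ref{LemReduction}. We prove Claim (i). Let $\mathfrak g$ and $\mathfrak z$ be the Lie algebras of $G$ and $Z(G)$.

Suppose that $G$ is irreducibly represented. By Schur's lemma, $Z(G)$ has an injective character. Let $\mathfrak v$ be an abelian ideal. By Proposition \ref{PropNecessary}, the group $\overline{\exp\mathfrak v}$ has a $G$-faithful character. Its derivative vanishes on no non-zero ideal contained in $\mathfrak v$. By Lemma \ref{LemModules}, the ideal $\mathfrak v$ is not excessive.

Conversely, let $\chi_0$ be an injective character of $Z(G)$, and assume that $\mathfrak g$ has no excessive abelian ideal. Let $A$ be a maximal abelian normal subgroup, with Lie algebra $\mathfrak a$. Let $\mathfrak s$ be the sum of the non-central minimal ideals of $\mathfrak g$ contained in $\mathfrak a$. It is a semisimple module without trivial submodule, so $\mathfrak s\cap\mathfrak z=0$. By Lemma \ref{LemModules}, there is a linear form $\ell$ on $\mathfrak a$ which vanishes on no simple submodule of $\mathfrak s$, and which satisfies $\chi_0(\exp X)=e^{i\ell(X)}$ for all $X\in\mathfrak z$.

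If $X\in\mathfrak a$ and $\exp X\in Z(G)$, then $g\mapsto\operatorname{Ad}(g)X-X$ takes its values in the discrete kernel of $\exp:\mathfrak a\to A$. As $G$ is connected, it follows that $X\in\mathfrak z$. Hence
\[
z\exp X\ \longmapsto\ \chi_0(z)e^{i\ell(X)}\qquad (z\in Z(G),\ X\in\mathfrak a)
\]
is a well-defined character of an open subgroup of $A$. Extend it to a character $\chi$ of $A$.

Let $N$ be the largest normal subgroup of $G$ contained in $\ker\chi$; it is closed. Its Lie algebra contains no non-central minimal ideal, by the choice of $\ell$. It contains no central one, because $\chi_0$ is injective. So $N$ is discrete, hence central, hence trivial. Thus $\chi$ is $G$-faithful, and Theorem \ref{ThmMain} applies.
\hfill$\square$

\section{\textbf{A totally disconnected group
\\
Proof of Theorem \ref{ThmExample}}}
\label{section8}

The construction iterates a lemma on finite groups.

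\begin{Lemma}
\label{LemFinite}
Let $Q$ be a finite $2$-group. There are a finite $2$-group $L$, a surjective homomorphism $L\to Q$, and a finite faithful $\mathbf F_2[L]$-module $M$, such that the pointwise stabiliser of each $L$-orbit in $M$ maps onto $Q$.
\end{Lemma}

\emph{Proof.}
The augmentation ideal $J$ of $\mathbf F_2[Q]$ is nilpotent; choose $d\ge1$ with $J^{d+1}=0$.

We define finite $\mathbf F_2$-vector spaces $M_0,\dots,M_d$ by induction, together with a subspace $T_j(X)\subset M_j$ for each subset $X$ of $M_{\le j}:=M_0\oplus\dots\oplus M_j$. Subscripts $j$ and $\le j$ on vectors and sets denote projections to $M_j$ and $M_{\le j}$. Let $M_0$ have dimension $2^d$, and let $T_0(X)$ be the span of $X$. For $j<d$, set
\[
\Lambda_j=M_{\le j}\times Q,\qquad M_{j+1}=\bigoplus_{(m,q)\in\Lambda_j}M_j/T_j(\{m\}).
\]
For $\alpha\in\Lambda_j$, let $r_\alpha:M_j\to M_{j+1}$ be the quotient map onto the summand of index $\alpha$. Set
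\[
T_{j+1}(X)=\operatorname{span}(X_{j+1})+\sum_{\alpha\in\Lambda_j}r_\alpha T_j(X_{\le j}).
\]
Note that $T_j(X\cup X')=T_j(X)+T_j(X')$.

For a function $c:\Lambda_{j-1}\times\dots\times\Lambda_0\to\mathbf F_2$, which is a scalar if $j=0$, put
\[
r_c=\sum c(\alpha_{j-1},\dots,\alpha_0)\,r_{\alpha_{j-1}}\cdots r_{\alpha_0}\ :\ M_0\longrightarrow M_j .
\]

\emph{Claim. If $c\ne0$ and $2^j(|X|+1)\le2^d$, then $r_c(M_0)\not\subset T_j(X)$.}

For $j=0$, this holds because $|X|<\dim M_0$. For the step from $j$ to $j+1$, choose $\alpha=(m,q)\in\Lambda_j$ such that $c'=c(\alpha,\cdot)$ is not zero. For each $x\in X$, choose $y_x\in M_j$ which lifts the component of $x_{j+1}$ of index $\alpha$. Suppose that $r_c(M_0)\subset T_{j+1}(X)$. Projecting to the summand of index $\alpha$, we find
\[
r_{c'}(M_0)\subset T_j(X'),\qquad\text{where}\quad X'=X_{\le j}\cup\{y_x\mid x\in X\}\cup\{m\}.
\]
As $|X'|+1\le2(|X|+1)$, this contradicts the induction hypothesis. The claim is proved. Taking $X=\emptyset$, we see that $r_c=0$ implies $c=0$, for every $j\le d$.

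Set $M=M_{\le d}$. For $(m,q)\in M\times Q$, let $b_{m,q}$ be the endomorphism of $M$ which equals $r_{(m_{\le j},q)}$ on $M_j$ for $j<d$, and which is zero on $M_d$. The operators $1+b_{m,q}$ generate a unitriangular group $L$, which is a $2$-group. The subspace $\bigoplus_jT_j(\{m_{\le j}\})$ contains $m$, is invariant under $L$, and is annihilated by $b_{m,q}$. So $1+b_{m,q}$ fixes the orbit $Lm$ pointwise.

It remains to check that $1+b_{m,q}\mapsto q$ defines a homomorphism $L\to Q$. It suffices to show that $b_{m,q}\mapsto q-1$ extends to the algebra generated by the $b_{m,q}$. Let $p$ be a non-commutative polynomial which vanishes at the $b_{m,q}$, and let $p_j$ be its homogeneous part of degree $j$.

For $j\le d$, the value of $p_j$ at the $b_{m,q}$ is zero on $M_0$, since each $b_{m,q}$ raises degrees by one. Its restriction to $M_0$ is $r_c$, where $c$ is obtained by collecting the monomials of $p_j$ which give the same sequence $(\alpha_{j-1},\dots,\alpha_0)$. Hence $c=0$. This sequence records the $Q$-labels of the monomial, so $p_j$ also vanishes at the elements $q-1$. For $j>d$, the same conclusion holds because $J^{d+1}=0$.
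\hfill$\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{ThmExample}.}
Fix a finite $2$-group $D$ whose commutator subgroup is not abelian, such as the unitriangular group of degree $5$ over $\mathbf F_2$. Set $\Gamma_0=\{e\}$. For $n\ge1$, let $Q_n=D\wr\Gamma_{n-1}$ be the regular wreath product. Let $L_n$ and $M_n$ be the group and the module given by Lemma \ref{LemFinite} for $Q_n$, and set $\Gamma_n=\widehat{M_n}\rtimes L_n$. We have surjections
\[
\Gamma_n\longrightarrow L_n\longrightarrow Q_n\longrightarrow\Gamma_{n-1}.
\]
Define compact groups
\[
K_n=\{g=(g_i)\in\varprojlim\Gamma_i\mid g_i\in L_i\ \text{for all}\ i>n\}.
\]
Each $K_n$ is open in $K_{n+1}$ and maps onto $\Gamma_n$. Let $G=\bigcup_nK_n$, with the topology in which the $K_n$ are compact open subgroups. The subgroups $V_n=\{g\in K_n\mid g_n=e\}$ of $K_0$ form a basis of neighbourhoods of $e$.

\emph{Compact normal subgroups.}
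Such a subgroup lies in some $K_n$. For $i>n$, its image in $\Gamma_i$ is a normal subgroup contained in $L_i$. This image centralises $\widehat{M_i}$, so it is trivial. Hence the subgroup is trivial.

\emph{Abelian normal subgroups.}
Let $N\ne\{e\}$ be normal in $G$. For some $n$, its image in $Q_n$ contains an element $g$ outside the base group. For $a,b$ in one coordinate copy of $D$, we have $[[a,g],b]=[a,b]$. So this image contains a copy of $[D,D]$, and $N$ is not abelian.

\emph{Irreducible representations.}
Suppose that $\pi$ is a faithful irreducible representation of $G$. For some $n$, the projection $p_0$ onto the $V_n$-fixed vectors is non-zero. Fix an element $u\ne e$ of the base group of $Q_{n+1}$. Let $C$ be the compact set of those elements of $V_n$ whose image in $Q_{n+1}$ is $u$.

Since $\pi$ is faithful and $e\notin C$, there are finitely many irreducible components $\tau_1,\dots,\tau_k$ of $\pi|_{K_0}$ with $C\cap\bigcap_l\ker\tau_l=\emptyset$. Let $p_1,\dots,p_k$ be the corresponding isotypic projections. By irreducibility, we can choose $h_1,\dots,h_k\in G$, one after the other, such that
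\[
p_k\pi(h_k)\cdots p_1\pi(h_1)p_0\ne0 .
\]
Take $m>n$ with $h_1,\dots,h_k\in K_m$. Every factor of this product preserves each irreducible component of $\pi|_{K_m}$, and the product is non-zero on one such component $\tau$. So $\tau$ has non-zero $V_n$-fixed vectors, and $\tau|_{K_0}$ contains every $\tau_l$. In particular,
\begin{equation}
\label{eqDisjoint}
C\cap\ker\tau=\emptyset .
\end{equation}

Now $V_n$ is the stabiliser in $K_m$ of the base point of $\Gamma_n\times\prod_{n<i\le m}\Gamma_i/L_i$. By Frobenius reciprocity, $\tau$ occurs in the corresponding permutation representation. The Fourier transform on $\widehat{M_i}$ decomposes $\ell^2(\Gamma_i/L_i)$ into $\Gamma_i$-invariant subspaces $\ell^2(O)$, one for each $L_i$-orbit $O\subset M_i$, on which $L_i$ acts by permutations. Hence $\tau$ occurs in
\[
\ell^2(\Gamma_n)\otimes\ell^2(O_{n+1})\otimes\dots\otimes\ell^2(O_m)
\]
for some orbits $O_i\subset M_i$.

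By Lemma \ref{LemFinite}, there is $g_{n+1}\in L_{n+1}$ above $u$ which fixes $O_{n+1}$ pointwise. For $i>n+1$, choose successively $g_i\in L_i$ above $g_{i-1}$, fixing $O_i$ pointwise when $i\le m$. With $g_i=e$ for $i\le n$, this defines an element of $C\cap\ker\tau$, contradicting (\ref{eqDisjoint}).
\hfill$\square$

\section{\textbf{Final remarks}}
\label{section9}

Proposition \ref{PropNecessary} holds for all second countable locally compact groups. The group of Theorem \ref{ThmExample} satisfies its conclusion without being irreducibly represented. A criterion for all such groups must therefore detect an obstruction which involves neither compact nor abelian normal subgroups. We do not know such a criterion.

In Corollary \ref{CorCapable}.ii, some hypothesis on $MA(\Gamma)$ is needed. Section 8 of \cite{BeHa--13} describes capable elementary abelian groups of order $p^3$ which have no irreducible P-faithful projective representation. For a general countable group, Theorem \ref{ThmCountable} decides the question for each multiplier separately. It would be useful to have a test for the existence of a suitable multiplier in terms of $H_2(\Gamma,\mathbf Z)$.

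\end{document}
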